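\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\at}{\mathrm{at}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[The Born series for many-body Coulomb systems]{On the convergence of the Born series for many-body Coulomb systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Born series for the scattering of a charged particle by a neutral atom or molecule converges at sufficiently high energy. The result concerns the elastic and excitation amplitudes of the full many-body Schr\"odinger operator, with unscreened Coulomb forces and any number of particles. It holds although the corresponding series of operators diverges at every energy. The proof combines complex scaling with exponentially accurate scattering solutions, constructed one half-space at a time. We also prove convergence of the Born series for the cutoff resolvent of a many-body Coulomb system. As a consequence of the first result, we derive Bethe's asymptotic formulas for cross sections.
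\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a charged particle, the projectile, colliding with a neutral atom or molecule, the target. After the center of mass is removed and the masses are absorbed into the coordinates, the configuration space is $\R^d=\R^{3N}_x\times\R^3_y$ and the Hamiltonian is
\begin{equation}\label{eq:H}
H_g=H_\at+\triangle_y+gI,\qquad H_\at=\triangle_x+\sum_a\frac{c_a}{|B_ax|},\qquad I=\sum_i\frac{e_i}{|y-A_ix|}.
\end{equation}
Here
\begin{itemize}
\item $\triangle$ is the nonnegative Laplacian, and $g$ is the charge of the projectile;
\item each $A_ix$ and $B_ax$ is a real linear combination of $x_1,\dots,x_N\in\R^3$, the $B_a$ are nonzero, and the $A_i$ are distinct;
\item the $c_a$ and $e_i$ are real, $e_i\neq0$, and $\sum_ie_i=0$.
\end{itemize}
The masses are arbitrary, and one of them may be infinite. The simplest example is hydrogen with a fixed nucleus: $H_\at=\triangle_x-1/|x|$ and $I=1/|y|-1/|y-x|$.

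Fix normalized eigenfunctions $\phi,\phi'$ of $H_\at$ with discrete eigenvalues $\lambda,\lambda'$.\footnote{If the target contains identical particles, $H_\at$ may be restricted to any one permutation symmetry type, and ``discrete'' then refers to the restriction. All of our constructions commute with the permutations, so the Pauli principle within the target is accommodated.} The initial and final states of the collision are
\[
\Phi=\phi(x)e^{i\xi\cdot y},\qquad \Phi'=\phi'(x)e^{i\xi'\cdot y},\qquad E=\lambda+|\xi|^2=\lambda'+|\xi'|^2 .
\]
We write $k=|\xi|$, and $q=\xi-\xi'$ for the momentum transfer. Let $R_g(z)=(H_g-z)^{-1}$. The \emph{transition amplitude} is the boundary value at $z=E+i0$ of
\begin{equation}\label{eq:T}
T(g,z)=gT_1-g^2\langle I\Phi',R_g(z)I\Phi\rangle,\qquad T_1=\langle\Phi',I\Phi\rangle .
\end{equation}
Its expansion in powers of $g$ is the \emph{Born series}
\begin{equation}\label{eq:Born}
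\sum_{j\ge1}g^jT_j,\qquad T_j(z)=-\big\langle I\Phi',(-R_0(z)I)^{j-2}R_0(z)I\Phi\big\rangle\quad(j\geq2).
\end{equation}
Note that $R_0$ contains all of the forces within the target. The first term of this series is the basis of Bethe's theory of fast collisions \cite{Be,In}. The question is whether the series converges when $k$ is large, and whether its sum is the true amplitude.

Call $\phi$ an \emph{S-state} if every eigenfunction with eigenvalue $\lambda$ is invariant under rotations. The ground states of hydrogen and helium are examples. We prove:

\begin{theorem}\label{thm:amp}
There is a constant $C$, depending only on the data in \eqref{eq:H} other than $g$ and on $\phi,\phi'$, such that the following holds for $k\geq C$ and $q\neq0$. The limits $T_j=T_j(E+i0)$ exist, and
\begin{equation}\label{eq:main}
|T_j|\le\Big(\frac{C}{\sqrt k}\Big)^{j}\log\Big(2+\frac1{|q|}\Big),\qquad j\ge2 .
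\end{equation}
If $g\in\R$ and $k>C^2g^2$, then $T(g,E+i0)$ exists, and the Born series converges geometrically to it.

If $\phi'=\phi$ is an S-state, the logarithm may be replaced by $\log k$, and the conclusions for $T-gT_1$ hold at $q=0$ as well.
\end{theorem}

\begin{remark*}
For fixed $g$, it follows that the error in the first Born approximation is $O(k^{-1}\log(2+|q|^{-1}))$, uniformly in the scattering angle. We check in Appendix~\ref{app} that $T(g,E+i0)$ is the kernel of the scattering operator defined by the wave operators.
\end{remark*}

For one particle in a field with several Coulomb singularities, Sussman and Wunsch \cite{SW} prove high-energy convergence by showing that the product of the potential and the free resolvent is small in suitable norms. With three or more particles this smallness is lost. However large the total energy is, two of the particles can have small relative momentum. In fact the spectral radius of $IR_0(E+i\varepsilon)$ tends to infinity as $\varepsilon\to0$, for every $E>0$ (Proposition~\ref{prop:div}).

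We prove instead that the amplitude continues holomorphically in $g$ to a disc of radius $c\sqrt k$. For complex $g$, the projectile can bind to a constituent of the target in a state that grows like $e^{C|g|^2t}$, and nothing grows faster. Complex scaling by an angle $\theta\sim1/k$ supplies damping at the rate $\theta k^2\sim k$, which wins when $|g|^2\ll k$.

The difficulty is that an incoming plane wave cannot be complex scaled: it becomes as large as $e^{\theta k|y|}$ in the backward hemisphere. We must therefore solve the many-body equation in that whole hemisphere up to an error $e^{-c|y|}$, with $c$ \emph{independent of $k$}. Truncating the usual expansion in powers of $1/|y|$ is not adequate, because excitation of the target makes its natural parameter $k/|y|$. Our remedy is to write the Coulomb potential in a half-space as a superposition of evanescent waves. The Born series in the half-space is then of Volterra type, and the solutions in different half-spaces agree to exponential accuracy.

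The same estimate at complex coupling gives a many-body counterpart of the resolvent theorem of \cite{SW}. In it, all of the forces are treated as perturbations, and neutrality is not needed.

\begin{theorem}\label{thm:res}
Let $V(X)=\sum_ac_a/|L_aX|$ be a finite sum, with $c_a\in\R$ and $L_a:\R^d\to\R^3$ linear and onto. Let $\chi$ be the indicator function of the ball $|X|\le\varrho$, $\varrho\ge1$, and put
\[
\mathsf B_j(z)=\chi(\triangle-z)^{-1}\big(-V(\triangle-z)^{-1}\big)^j\chi .
\]
There is a constant $C$, independent of $\varrho$, such that for $\sigma\ge C$ the norm limits $\mathsf B_j(\sigma^2+i0)$ exist and
\begin{equation}\label{eq:resbound}
\|\mathsf B_j(\sigma^2+i0)\|_{L^2\to L^2}\le\frac{\varrho}{\sigma}\,C^{j+1}\Big(\frac1\sigma+\sqrt{\frac{\varrho}{j\sigma}}\Big)^j,\qquad j\ge1 .
\end{equation}
Their sum over $j\ge0$ converges in norm to $\chi(\triangle+V-\sigma^2-i0)^{-1}\chi$, which is $O(1/\sigma)$ as $\sigma\to\infty$.
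\end{theorem}

We give two applications of Theorem~\ref{thm:amp} in \S\ref{sec:Bethe}:
\begin{itemize}
\item the cross section for exciting a given level obeys Bethe's law $k^{-2}\log k$;
\item for an S-state, the total cross section obeys Bethe's formula, including its $k^{-2}$ term.
\end{itemize}

Convergence of the Born series for one particle was studied by Jost--Pais \cite{JP} and Kohn \cite{Ko}, among many others; see \cite{SW} for this history. For several particles, Aaron--Amado--Lee \cite{AAL} argued that the series for the Green function diverges at all energies when a pair can bind. Weinberg \cite{We} traced the failure of the Lippmann--Schwinger method to its disconnected terms. Rubin--Sugar--Tiktopoulos \cite{RST} examined the perturbation series for three particles with Yukawa forces by deforming contours in momentum space. On the mathematical side, Iorio--O'Carroll \cite{IO} obtained convergence for weak short-range forces. Leading high-energy asymptotics are known for many-body scattering operators \cite{EW} and, with short-range forces, for total cross sections \cite{Wa}. Regularity of two-cluster amplitudes is due to Skibsted \cite{Sk} and Bommier \cite{Bo}. We know of no earlier proof that \eqref{eq:Born} converges, even for a hydrogen target.

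We use several established tools: complex scaling \cite{BC}, exponential weights \cite{CT}, and Strichartz estimates in the manner of Yajima \cite{Ya}. Formula \eqref{eq:four} is of Isozaki--Kitada type \cite{IK}. The Volterra structure in \S\ref{sec:half} is a many-body relative of Martin's treatment of radial Yukawa potentials \cite{Ma}.

\begin{remark*}
Theorem~\ref{thm:amp} concerns direct amplitudes. It does not cover exchange, capture, ionization amplitudes, or charged targets. The nuclei of a molecule must be treated as quantum particles, since we use the homogeneity of the potential. In particular, Theorem~\ref{thm:res} does not contain the case of several fixed centers treated in \cite{SW}. We do not know whether the radius $c\sqrt k$ is optimal.
\end{remark*}

\section{Definition of the Born series}

By Hardy's inequality, every potential above is bounded from $H^1$ to $L^2$. So $H_g$ is closed on $H^2$ for all complex $g$, and self-adjoint for real $g$. Put
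\[
a=1+\max_i\|A_i\|,\qquad \delta=\frac1{12a},\qquad \rho(p)=\sum_ie_ie^{-ip\cdot A_ix}\quad(p\in\mathbb C^3).
\]
Dot products are bilinear. Neutrality gives
\begin{equation}\label{eq:dipole}
|\partial_y^\alpha I|\le C_\alpha|x||y|^{-2-|\alpha|}\qquad\text{for }|x|\le\delta|y| .
\end{equation}
Also $\int_{|y|\le|x|/\delta}|I|^2\dd y\le C\langle x\rangle$, and $\phi$ decays exponentially. Hence $I\Phi\in L^2(\R^d)$, and likewise $I\Phi'\in L^2(\R^d)$. Taking the Fourier transform in $y$ gives the first term,
\begin{equation}\label{eq:T1}
T_1=4\pi|q|^{-2}\langle\phi',\rho(-q)\phi\rangle .
\end{equation}
For $\Im z>0$, the operator $R_0(z)I$ is bounded. Thus \eqref{eq:T} and \eqref{eq:Born} make sense, and the $T_j(z)$ are the Taylor coefficients of $T(g,z)$ at $g=0$. These definitions do not require $E=\lambda+|\xi|^2$ and $E'=\lambda'+|\xi'|^2$ to be equal, and we will allow them to differ slightly.

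The next proposition is not needed later. It explains why we do not estimate the operator series.

\begin{proposition}\label{prop:div}
For all $E,\varepsilon>0$, the spectral radius of $IR_0(E+i\varepsilon)$ on $L^2(\R^d)$ is at least $c\varepsilon^{-1/2}$, with $c>0$ independent of $E$ and $\varepsilon$.
\end{proposition}
\begin{proof}
Let $u\in\R^3$ be the coordinate orthogonal to the plane $\{y=A_1x\}$, so that $|y-A_1x|=\ell|u|$ for a constant $\ell$. With $\alpha=\sqrt\varepsilon\,e^{-i\pi/4}$ and $g=-2\alpha\ell/e_1$,
\[
\big(\triangle_u+ge_1/(\ell|u|)\big)e^{-\alpha|u|}=i\varepsilon\,e^{-\alpha|u|}.
\]
Multiply by a plane wave of energy $E$ along the plane. Cut off to balls of radius $R\to\infty$, centered on the plane at distance at least $R^2$ from all other collision planes. This is a Weyl sequence for $H_g$ at $z=E+i\varepsilon$. Since $H_g-z=(1+gIR_0(z))(H_0-z)$, the number $-1/g$ lies in the spectrum of $IR_0(z)$.
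\end{proof}

\section{Estimates at complex parameters}

\subsection{The basic estimate}
The point of the following bound is that the growth rate is quadratic in the coupling and independent of the energy.

\begin{proposition}\label{prop:basic}
Let $W(t)=\sum_aw_a(t)/|L_aX|$, with $L_a$ as in Theorem~\ref{thm:res} and with $w_a$ continuous, complex-valued and bounded by $M$. There is a constant $C_1$, depending only on the $L_a$, with the following properties.
\begin{enumerate}
\item[(a)] The Duhamel equation for $i\partial_tu=(\triangle+W(t))u$ defines a propagator $U(t)$. It depends holomorphically on the $w_a$, and $\|U(t)\|\le2e^{C_1M^2t}$ for $t\ge0$.
\item[(b)] If $W$ is independent of $t$ and $\Im z>2C_1M^2$, then $\triangle+W-z:H^2\to L^2$ is invertible, and its inverse has norm at most $4/\Im z$ on $L^2$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $\R^d=X^a\oplus\ker L_a$ orthogonally, with $X^a\cong\R^3$. On a time interval of length $\tau$, let
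\[
\mathcal S_a=L^{8/3}_tL^4\big(X^a;L^2(\ker L_a)\big).
\]
The three-dimensional dispersive estimate and the $TT^*$ argument show that $e^{-it\triangle}$ maps $L^2$ to $\mathcal S_a$. By duality and the Christ--Kiselev lemma \cite{CK}, the free Duhamel operator maps each $\mathcal S_b^*$, and also $L^1_tL^2$, into
\[
\mathcal S=C_tL^2\cap\bigcap_a\mathcal S_a ,
\]
with bounds independent of $\tau$.

Split $1/|L_aX|$ at $|L_aX|=\sqrt\tau$. The inner part has norm $C\tau^{1/4}$ in $L^2(X^a)$. By H\"older's inequality it maps $\mathcal S_a$ to $\mathcal S_a^*$ with norm $C\tau^{1/4}\cdot\tau^{1/4}$. The outer part is bounded by $\tau^{-1/2}$, so it maps $C_tL^2$ to $L^1_tL^2$ with norm $\tau^{1/2}$. Thus $W$ followed by the Duhamel operator has norm at most $CM\sqrt\tau$ on $\mathcal S$. For $\tau=c/M^2$, the Neumann series converges and gives a propagator of norm at most $2$. Iterating proves (a).

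The same proof applies with $1/|L_aX|$ replaced by $\min(m,1/|L_aX|)$. For the resulting bounded potential $W^{(m)}$, the Laplace transform gives
\[
\|u\|\le\frac4{\Im z}\|(\triangle+W^{(m)}-z)u\|,\qquad u\in H^2 .
\]
Let $m\to\infty$. The adjoint of $\triangle+W-z$ is its complex conjugate, so it obeys the same inequality. This proves (b).
\end{proof}

\subsection{The estimate for the target}
For real $\vartheta$, write $u_\vartheta(\cdot)=u(e^\vartheta\,\cdot)$. We keep this notation for holomorphic continuations in $\vartheta$. Let
\[
h_\vartheta=e^{-2\vartheta}\triangle_x+e^{-\vartheta}\sum_a\frac{c_a}{|B_ax|}-\lambda ,
\]
and let $\Pi$ be the orthogonal projection onto $\ker h_0$. We denote by $\|u\|_\mu$ and $\|u\|_{2,\mu}$ the norms of $e^{\mu\langle x\rangle}u$ in $L^2(\R^{3N})$ and $H^2(\R^{3N})$.

\begin{proposition}\label{prop:target}
There are $\mu_0,\theta_1,\eta\in(0,1)$ such that, whenever $|\vartheta|\le\theta_1$, $0\le\mu\le\mu_0$, $\Im\zeta>0$ and $|\Re\zeta|\le\eta+3\Im\zeta$,
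\begin{equation}\label{eq:target}
\|(h_\vartheta-\zeta)^{-1}u\|_\mu+\langle\zeta\rangle^{-1}\|(h_\vartheta-\zeta)^{-1}u\|_{2,\mu}\le\frac{C}{\Im\zeta}\|u\|_\mu .
\end{equation}
For the same $\mu$ and $\zeta$, the operator $(h_0-\zeta)^{-1}(1-\Pi)$ is uniformly bounded in $\|\cdot\|_\mu$. Moreover $\phi_\vartheta$ is holomorphic and bounded in $\|\cdot\|_{\mu_0}$ for $|\vartheta|\le\theta_1$.
\end{proposition}
\begin{proof}
The family $h_{\vartheta,\mu}=e^{\mu\langle x\rangle}h_\vartheta e^{-\mu\langle x\rangle}:H^2\to L^2$ is holomorphic in $(\vartheta,\mu)$. Choose $r<1$ so that $h_0$ has no nonzero spectrum in $[-2r,2r]$, and take $\eta=r/4$. On the circle $|\zeta|=r$, and on the part of our region outside it, $(h_0-\zeta)^{-1}:L^2\to H^2$ is uniformly bounded. A Neumann series then gives \eqref{eq:target} outside the circle for small $\vartheta,\mu$.

Let $\Pi_{\vartheta,\mu}$ be the Riesz projection of $h_{\vartheta,\mu}$ for this circle. When $\vartheta$ is real and $\mu$ is imaginary, $h_{\vartheta,\mu}$ is unitarily equivalent to $h_0$, so $h_{\vartheta,\mu}\Pi_{\vartheta,\mu}=0$. By holomorphy this holds for all small $\vartheta,\mu$. Inside the circle, the resolvent is therefore $-\Pi_{\vartheta,\mu}/\zeta$ plus a holomorphic function, and the maximum principle bounds the latter. This gives the first two claims.

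The functions in $\operatorname{ran}\Pi$ decay exponentially and are dilation analytic \cite{BC,CT}, \cite[\S XIII.11]{RS}. For small $\vartheta$, the map $\Pi_{\vartheta,0}:\operatorname{ran}\Pi\to\operatorname{ran}\Pi_{\vartheta,0}$ is bijective, so $\phi_\vartheta=\Pi_{\vartheta,0}\varphi(\vartheta)$ with $\varphi(\vartheta)\in\operatorname{ran}\Pi$ holomorphic. The last claim follows from $e^{\mu\langle x\rangle}\phi_\vartheta=\Pi_{\vartheta,\mu}e^{\mu\langle x\rangle}\varphi(\vartheta)$.
\end{proof}

\section{Scattering solutions in half-spaces}\label{sec:half}

In this section $k\geq C$, $g$ is complex with $|g|\le k/C$, and
\begin{equation}\label{eq:z}
|z-E|\le\eta,\qquad \Im z\ge0 .
\end{equation}
Constants $c,C>0$ are independent of $\xi,g,z$. Put $\cL_g=e^{-i\xi\cdot y}(H_g-z)e^{i\xi\cdot y}$. Our aim is to solve $\cL_gv=-gI\phi$ approximately.

\subsection{A single half-space}
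Call a unit vector $\nu\in\R^3$ \emph{admissible} if $\nu\cdot\xi\le-k/2$, and let $\Gamma_\nu=\{y:y\cdot\nu\ge|y|/2\}$. For $\kappa\in\nu^\perp$, set
\[
s=|\kappa|,\qquad p=\kappa+is\nu,\qquad \mathrm dm=\frac{\mathrm d\kappa}{2\pi|\kappa|}.
\]
The measure $\mathrm dm$ is $\mathrm ds$ times the uniform probability measure in the angle. The two-dimensional Fourier representation of the Newtonian potential reads $1/|y|=\int e^{ip\cdot y}\dd m$ for $y\cdot\nu>0$. Therefore
\begin{equation}\label{eq:Weyl}
I(x,y)=\int e^{ip\cdot y}\rho(p)\dd m\qquad\text{for }y\in\Gamma_\nu,\ |x|\le\delta|y| .
\end{equation}
Given $\kappa_1,\kappa_2,\ldots\in\nu^\perp$, let $P_n=p_1+\dots+p_n$ and $S_n=s_1+\dots+s_n$, with $S_0=0$. Define
\[
G(P)=\big(H_\at+(\xi+P)\cdot(\xi+P)-z\big)^{-1},\qquad M_0=\phi,\qquad M_n=G(P_n)\rho(p_n)M_{n-1}.
\]
Fix $s_*=\mu_0/(8a)$ and a smooth function $0\le\beta\le1$, equal to $1$ on $[0,s_*/2]$ and to $0$ on $[s_*,\infty)$. Our solution is
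\begin{equation}\label{eq:v}
v^\nu=\sum_{n\ge1}(-g)^nv^\nu_n,\qquad v_n^\nu(y)=\int\beta(S_n)\,e^{iP_n\cdot y}M_n\dd m_1\cdots\mathrm dm_n .
\end{equation}
The dilate $v^\nu_\vartheta$ is obtained by replacing $y$, $H_\at-\lambda$, $\rho$, $\phi$ by $e^\vartheta y$, $h_\vartheta$, $\rho_\vartheta$, $\phi_\vartheta$. This makes sense for complex $\vartheta$. We decrease $\theta_1$ so that $|e^\vartheta-1|\le1/10$ for $|\vartheta|\le\theta_1$.

\begin{proposition}\label{prop:half}
Let $\nu$ be admissible, $y\in\Gamma_\nu$, $|\alpha|\le2$ and $\mu_1=\mu_0/2$. Then
\begin{equation}\label{eq:vbound}
\|\partial_y^\alpha v^\nu(y)\|_{\mu_1}+k^{-1}\|\partial_y^\alpha v^\nu(y)\|_{2,\mu_1}\le C\frac{|g|}k\langle y\rangle^{-1-|\alpha|},
\end{equation}
and the error $r^\nu=\cL_gv^\nu+gI\phi$ satisfies
\begin{equation}\label{eq:rbound}
\|1_{|x|\le\delta|y|}\,r^\nu(y)\|_{L^2_x}\le C|g||y|^{-1}e^{-c|y|}.
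\end{equation}
Both bounds hold for the dilates with $|\vartheta|\le\theta_1$. These are holomorphic in $g,\vartheta$ and continuous in $z,\xi,\nu$. In addition:
\begin{enumerate}
\item[(i)] if $\Im z>0$, then \eqref{eq:vbound} holds with an extra factor $Ck/(\langle y\rangle\Im z)$;
\item[(ii)] if $\phi$ is an S-state, then $\|v^\nu(y)\|_{L^2_x}\le C|g|\langle y\rangle^{-2}$ for $\vartheta=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
We work with the dilates and omit the subscript $\vartheta$. We have $G(P_j)=(h_\vartheta-\zeta)^{-1}$ with $\zeta=z-E-2\xi\cdot P_j-P_j\cdot P_j$. The real part of $P_j$ is orthogonal to $\nu$ and has length at most $S_j$. So $P_j\cdot P_j$ is real, and for $S_j\le s_*$,
\[
\Im\zeta\ge\Im z+kS_j,\qquad |\Re\zeta|\le\eta+3kS_j,\qquad\langle\zeta\rangle\le Ck .
\]
By Proposition~\ref{prop:target}, $G(P_j)$ has norm at most $C/(kS_j)$ in each weighted space. By neutrality,
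\begin{equation}\label{eq:rho}
|\rho(p)|\le C\min(1,s|x|)\,e^{2as|x|}.
\end{equation}

Fix $n$. Since $|x|\le Cn\,e^{\mu_0\langle x\rangle/(4n)}$, multiplication by $\rho(p_j)$ has norm at most $Cns_j$ if we lower the weight by $2as_j+\mu_0/(4n)$. When $S_n\le s_*$, the total loss over $n$ steps is at most $\mu_0/2$. As $s_j\le S_j$, we obtain
\begin{equation}\label{eq:M}
\|M_n\|_{\mu_1}+k^{-1}\|M_n\|_{2,\mu_1}\le(Cn/k)^n .
\end{equation}
The image of $\mathrm dm_1\cdots\mathrm dm_n$ under $S_n$ is $S^{n-1}\dd S/(n-1)!$. Also $|P_n|\le\sqrt2S_n$, so
\begin{equation}\label{eq:decay}
|\exp(ie^\vartheta P_n\cdot y)|\le e^{-S_n|y|/3}\qquad\text{on }\Gamma_\nu .
\end{equation}
Thus the left side of \eqref{eq:vbound}, with $v_n^\nu$ in place of $v^\nu$, is at most
\[
C\frac{(Cn/k)^n}{(n-1)!}\int_0^{s_*}e^{-S|y|/3}S^{n-1+|\alpha|}\dd S\le(C'/k)^n\langle y\rangle^{-1-|\alpha|}.
\]
Summing over $n$ proves \eqref{eq:vbound}.

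Next put $v_0^\nu=\phi$, so that $r^\nu=\sum_{n\ge1}(-g)^n(\cL_0v^\nu_n-Iv^\nu_{n-1})$. Applying $\cL_0$ to \eqref{eq:v} removes the factor $G(P_n)$. With \eqref{eq:Weyl}, this gives
\[
\cL_0v^\nu_n-Iv^\nu_{n-1}=\int\big(\beta(S_n)-\beta(S_{n-1})\big)e^{iP_n\cdot y}\rho(p_n)M_{n-1}\dd m_1\cdots\mathrm dm_n .
\]
The integrand vanishes unless $S_{n-1}\le s_*$ and $S_n\ge s_*/2$. There, for $|x|\le\delta|y|$, \eqref{eq:rho} and \eqref{eq:decay} bound the product of the exponential and $\rho(p_n)$ by
\[
Ce^{-S_n|y|/6}\le Ce^{-s_*|y|/24}e^{-s_n|y|/12}.
\]
Integration in $\kappa_n$ produces a factor $12/|y|$. By \eqref{eq:M}, the remaining integral is at most $C(C/k)^{n-1}$. This proves \eqref{eq:rbound}. Holomorphy and continuity follow by dominated convergence.

For (i), bound the first resolvent $G(P_1)$ by $C/\Im z$ instead. This multiplies \eqref{eq:M} by $CkS_n/\Im z$. For (ii), let $\mathbf D=\sum_ie_iA_ix$ be the dipole operator. Rotation invariance gives $\Pi\mathbf D\phi=0$, so $\Pi\rho(p_1)\phi=O(s_1^2)$. Since $G(P_1)(1-\Pi)$ is uniformly bounded, the first step costs $Cns_1$ rather than $Cn/k$. This multiplies \eqref{eq:M} by $CkS_n$. In both cases the extra factor $S_n$ yields an extra factor $\langle y\rangle^{-1}$.
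\end{proof}

\subsection{Several half-spaces}
No single cone $\Gamma_\nu$ contains the backward hemisphere, so we need to compare different choices of $\nu$.

\begin{proposition}\label{prop:glue}
If $\nu,\nu'$ are admissible and $y\in\Gamma_\nu\cap\Gamma_{\nu'}$, then for $|\alpha|\le1$ and $|\vartheta|\le\theta_1$,
\[
\|\partial_y^\alpha(v^\nu_\vartheta-v_\vartheta^{\nu'})(y)\|_{L^2_x}\le C\frac{|g|}ke^{-c|y|}.
\]
\end{proposition}
\begin{proof}
Admissibility and the condition $y\in\Gamma_\nu$ each confine $\nu$ to a spherical cap of radius $\pi/3$. Both conditions therefore hold along the shorter arc from $\nu$ to $\nu'$, and it suffices to bound the derivative along this arc.

At a given point of the arc, choose axes so that $\nu$ is the third basis vector and moves toward the first. The measure $\mathrm dm$ and the numbers $S_n$ are carried along by the rotation. Each $p=(\kappa^1,\kappa^2,i|\kappa|)$ moves with velocity
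\[
(i|\kappa|,\,0,\,-\kappa^1)=i|\kappa|\,\frac{\partial p}{\partial\kappa^1}.
\]
The function $\mathcal N=e^{iP_n\cdot y}M_n$, or its dilate, is holomorphic in $(p_1,\dots,p_n)$ near any point with all $s_j>0$. Its formula does not involve $\nu$. Hence its derivative along the rotation is
\[
\sum_ji|\kappa_j|\,\partial\mathcal N/\partial\kappa_j^1 .
\]
For fixed $n,k,y$, both $\mathcal N$ and these terms are bounded. Indeed, differentiating $G(P_l)$ with $l\ge j$ costs a factor $C/S_l\le C/s_j$, and $s_j\nabla\rho(p_j)$ is at most $Cs_j|x|e^{2as_j|x|}$. So we may differentiate under the integral.

The factor $|\kappa_j|$ cancels the density of $\mathrm dm_j$. We integrate by parts in $\kappa_j^1$, with no contribution from $\kappa_j=0$ because $\mathcal N$ is bounded. The derivative of $v_n^\nu$ along the arc is therefore
\[
-i\int\beta'(S_n)\Big(\sum_j\kappa_j^1\Big)\mathcal N\dd m_1\cdots\mathrm dm_n .
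\]
Here $s_*/2\le S_n\le s_*$. By \eqref{eq:M} and \eqref{eq:decay}, this expression and its $y$-gradient are at most $(C/k)^ne^{-s_*|y|/6}$. Now sum over $n$.
\end{proof}

\section{Convergence of the Born series}

\subsection{The amplitude}
We say that $f(x,y)$ is a \emph{symbol of order $-m$ and size $K$} if
\[
\|\partial_y^\alpha f(\cdot,y)\|_{L^2_x}\le CK\langle y\rangle^{-m-|\alpha|},\qquad|\alpha|\le1 .
\]
We say that it is \emph{exponentially small of size $K$} if $\|e^{c|y|}f\|_{L^2(\R^d)}\le CK$.

Let $\omega=\xi/k$ and $\hat y=y/|y|$. If $\hat y\cdot\omega\le0$, the vector $\nu=(\hat y-\omega)/|\hat y-\omega|$ satisfies $\nu\cdot\hat y=-\nu\cdot\omega\ge1/\sqrt2$. So there are finitely many admissible $\nu_l$ and smooth functions $\chi_l(\hat y)$, supported in $\Gamma_{\nu_l}$, with $\sum_l\chi_l=1$ near the closed hemisphere $\{\hat y\cdot\omega\le0\}$. Make this choice for one $\omega$ and rotate it to the others. Locally, the choice can then be taken continuous in $\omega$.

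Let $\psi$ be smooth, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Define
\begin{gather*}
\chi_0=\psi\Big(\frac{|x|}{\delta|y|}\Big)(1-e^{-|y|})^3,\qquad w=e^{i\xi\cdot y}\chi_0\sum_{l\geq1}\chi_lv^{\nu_l},\\
F=(H_g-z)w+gI\Phi .
\end{gather*}
The factors $\psi$ and $\chi_l$ are invariant under dilations, so they do not obstruct complex scaling. The factor $(1-e^{-|y|})^3$ is holomorphic under scaling, and it makes the derivatives of $\chi_0\chi_l$ through order three bounded.

\begin{proposition}\label{prop:source}
Under the assumptions of \S\ref{sec:half}:
\begin{enumerate}
\item[(a)] $e^{-i\xi\cdot y}w$ is a symbol of order $-1$ and size $|g|/k$. If $\Im z>0$, then $w\in H^2(\R^d)$.
\item[(b)] Each of $gI\phi$ and $e^{-i\xi\cdot y}F$ is the sum of a symbol of order $-2$ and an exponentially small function, both of size $|g|$.
\item[(c)] There is $c_0>0$ such that, with $\theta=c_0/k$, the map $\vartheta\mapsto F_\vartheta\in L^2(\R^d)$ extends continuously to the half-disc $\{|\vartheta|\le2\theta,\ \Im\vartheta\ge0\}$ and holomorphically to its interior. There $\|F_\vartheta\|\le C|g|$, and $F_\vartheta$ is holomorphic in $g$ and continuous in $z,\xi$.
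\end{enumerate}
\end{proposition}
\begin{proof}
Part (a) follows from \eqref{eq:vbound} and Proposition~\ref{prop:half}(i).

By \eqref{eq:dipole}, $\chi_0I\phi$ is a symbol of order $-2$. We have $|1-\chi_0|\le C1_{|x|\ge\delta|y|/2}+Ce^{-|y|/2}$, also after dilation. Since $\phi$ decays exponentially and $I$ is locally square integrable in $y$, the function $(1-\chi_0)I\phi$ is exponentially small.

Now compute, with all sums over $l\geq1$:
\begin{equation}\label{eq:F}
\begin{split}
e^{-i\xi\cdot y}F={}&\chi_0\sum_l\chi_lr^{\nu_l}+(1-\chi_0)gI\phi+\sum_l[\cL_0,\chi_0](\chi_lv^{\nu_l})\\
&+\chi_0\Big\{\Big(1-\sum_l\chi_l\Big)gI\phi+\sum_l[\cL_0,\chi_l]v^{\nu_l}\Big\}.
\end{split}
\end{equation}
For a cutoff $\chi$,
\[
[\cL_0,\chi]=(\triangle\chi)-2\nabla\chi\cdot\nabla-2i\xi\cdot\nabla_y\chi .
\]
The factor $k$ in the last term is offset by the factor $1/k$ in \eqref{eq:vbound}.

The first line of \eqref{eq:F} is exponentially small of size $|g|$. For its first term, use \eqref{eq:rbound}. For its third, note that each derivative of $\chi_0$ is either $O(e^{-c|y|})$ or supported where $|x|\ge\delta|y|/2$, and use the weight in \eqref{eq:vbound}.

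The second line is a symbol of order $-2$ and size $|g|$. On the open set of directions where $\sum_l\chi_l$ is locally equal to $1$, it equals
\[
\chi_0\sum_l[\cL_0,\chi_l](v^{\nu_l}-v^{\nu_{l_0}}),
\]
where $l_0$ is any index with $\chi_{l_0}(\hat y)\neq0$. This is exponentially small by Proposition~\ref{prop:glue}. Inserting an angular cutoff, we conclude that
\[
F=e^{i\xi\cdot y}(f_1+f_2),
\]
where $f_1$ is a symbol of order $-2$ \emph{supported in $\xi\cdot y\ge0$} and $f_2$ is exponentially small, both of size $|g|$. This proves (b).

Every estimate just used holds for the dilates with $|\vartheta|\le\theta_1$. On the half-disc in (c), the modulus of $\exp(ie^\vartheta\xi\cdot y)$ is at most $1$ where $\xi\cdot y\ge0$, and at most $e^{3c_0|y|}$ everywhere. Symbols of order $-2$ are square integrable. So (c) follows for small $c_0$, by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:amp}]
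Write $(u,u')=\int uu'$ for the bilinear pairing, with respect to which $H_g$ is symmetric. The function $\tilde\Phi=\overline{\Phi'}$ is of the same form as $\Phi$, with data $(\overline{\phi'},-\xi')$. Let $\tilde w,\tilde F$ be the functions constructed from it. Decrease $\eta$ and $c_0$ to suit both states, and assume that $z$ satisfies \eqref{eq:z} for both $E$ and $E'$.

Suppose first that $g$ is real and $\Im z>0$. By Proposition~\ref{prop:source}(a),
\[
R_g(z)gI\Phi=R_g(z)F-w,\qquad R_g(z)gI\tilde\Phi=R_g(z)\tilde F-\tilde w .
\]
Substituting these in \eqref{eq:T} gives
\[
T(g,z)-gT_1=(gI\tilde\Phi,w)+(\tilde w,F)-(\tilde F,R_g(z)F).
\]
Let $V_g$ be the total potential in \eqref{eq:H}, and $H_{g,\vartheta}=e^{-2\vartheta}\triangle+e^{-\vartheta}V_g$. For real $\vartheta$, a change of variables gives
\[
(\tilde F,R_g(z)F)=e^{d\vartheta}\big(\tilde F_\vartheta,(H_{g,\vartheta}-z)^{-1}F_\vartheta\big).
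\]
By the Balslev--Combes theorem \cite{BC}, \cite[\S XIII.10]{RS}, the spectrum of $H_{g,\vartheta}$ lies in the closed lower half-plane when $g$ is real and $0\le\Im\vartheta<\pi/4$. The right side is thus holomorphic in the open half-disc of Proposition~\ref{prop:source}(c), continuous up to its diameter, and constant on the diameter. So it is constant. Taking $\vartheta=i\theta$, we find that $T(g,z)-gT_1$ equals
\begin{equation}\label{eq:four}
\cT(g,z)=(gI\tilde\Phi,w)+(\tilde w,F)-e^{id\theta}\big(\tilde F_{i\theta},(H_{g,i\theta}-z)^{-1}F_{i\theta}\big).
\end{equation}

We now show that \eqref{eq:four} makes sense for complex $g$ and for $\Im z=0$. We have
\[
H_{g,i\theta}-z=e^{-2i\theta}\big(\triangle+e^{i\theta}V_g-e^{2i\theta}z\big),\qquad\Im(e^{2i\theta}z)\ge c_0k
\]
for large $k$. The coefficients of $e^{i\theta}V_g$ are at most $C(1+|g|)$. Proposition~\ref{prop:basic}(b) therefore gives $c_1>0$ such that
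\[
\|(H_{g,i\theta}-z)^{-1}\|\le C/k\qquad\text{for }|g|\le c_1\sqrt k .
\]
For these $g$, the last term of \eqref{eq:four} is holomorphic in $g$, continuous in $z,\xi,\xi'$, and $O(|g|^2/k)$.

In each of the other two terms, the exponentially small part contributes an absolutely convergent integral of size $O(|g|^2/k)$. What remains has the form
\[
\int_{\R^3}e^{iq\cdot y}b(y)\dd y,\qquad|\partial^\alpha b|\le C\frac{|g|^2}k\langle y\rangle^{-3-|\alpha|}\quad(|\alpha|\le1).
\]
Split this integral smoothly at $|y|\sim1+|q|^{-1}$, and integrate by parts once in the outer piece. Both pieces are then absolutely convergent, uniformly down to $\Im z=0$. We conclude that $\cT$ is holomorphic for $|g|\le c_1\sqrt k$ and continuous in $(z,\xi,\xi')$ for $q\ne0$, up to and including $\Im z=0$. It obeys
\begin{equation}\label{eq:Tbound}
|\cT(g,z)|\le C\frac{|g|^2}k\log\Big(2+\frac1{|q|}\Big).
\end{equation}

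For $\Im z>0$, the function $\cT(\cdot,z)$ agrees with $T-gT_1$ on the real axis. Its Taylor coefficients are therefore the $T_j(z)$, $j\ge2$. By Cauchy's formula on the circle $|g|=c_1\sqrt k$, they converge as $z\to E$ to the Taylor coefficients of $\cT(\cdot,E)$, and \eqref{eq:Tbound} gives \eqref{eq:main}. For real $g$ inside the circle,
\[
T(g,E+i0)-gT_1=\cT(g,E)=\sum_{j\ge2}g^jT_j .
\]

Finally, let $\phi'=\phi$ be an S-state. By Proposition~\ref{prop:half}(ii), we also have $|b|\le C|g|^2\langle y\rangle^{-4}$. No integration by parts is then needed, even at $q=0$, since
\[
\int_{\R^3}\min\big(k^{-1}\langle y\rangle^{-3},\langle y\rangle^{-4}\big)\dd y\le Ck^{-1}\log k .\qedhere
\]
\end{proof}

\subsection{The resolvent}
A compactly supported function is not dilation analytic. It becomes so after evolving for a short time, as the lens transform shows.

\begin{proof}[Proof of Theorem~\ref{thm:res}]
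Let $H=\triangle+gV$ and $\tau=\varrho/\sigma$. For $|b-1|<1/4$ with $\Im b\le0$, put $\alpha=(b-1)/\tau$. Let $U_b$ be the propagator from time $0$ to time $\tau$ for $\triangle+g(1+\alpha t)^{-1}V$, and define
\[
K_b=e^{-i\alpha|X|^2/(4b)}\,U_b\,e^{i\alpha|X|^2/4}\chi .
\]
Since $\Im(\alpha/b)\le0$, the first factor is a contraction. By Proposition~\ref{prop:basic}(a),
\begin{equation}\label{eq:K}
\|K_b\|\le2\exp\big(|\Im b|\varrho^2/(4\tau)+C|g|^2\tau\big).
\end{equation}
The operator $K_b$ is entire in $g$, holomorphic in $\Im b<0$, and strongly continuous up to real $b$.

Let $b$ and $g$ be real, and put $\ell=1+\alpha t$. The substitution
\[
u(t/\ell,X)=\ell^{d/2}e^{-i\ell\alpha|X|^2/4}v(t,\ell X)
\]
intertwines the free Schr\"odinger equations. As $V$ is homogeneous of degree $-1$, it carries the Duhamel equation for $H$ to that for $\triangle+g\ell^{-1}V$. Hence
\[
e^{-i\tau H/b}\chi=D_bK_b,\qquad D_bu=b^{d/2}u(b\,\cdot).
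\]
For $\Im z>0$, split $(H-z)^{-1}=i\int_0^\infty e^{it(z-H)}\dd t$ at $t=2\tau$ and at $t=2\tau/b$. Writing $K^t$ for the transpose, we obtain
\begin{equation}\label{eq:lens}
\begin{split}
\chi(H-z)^{-1}\chi={}&i\int_0^{2\tau}\chi e^{it(z-H)}\chi\dd t+i\int_1^be^{2i\tau z/b'}K_{b'}^tK_{b'}\dd(2\tau/b')\\
&+b^{-2}e^{2i\tau z/b}K_b^t\big(\triangle+gV/b-z/b^2\big)^{-1}K_b .
\end{split}
\end{equation}
Take $\Re z$ near $\sigma^2$ and $\Im z$ large. By Proposition~\ref{prop:basic}(b), the right side continues holomorphically to our lower half-disc in $b$. So \eqref{eq:lens} holds there too.

Given $\gamma\le c\sigma$, choose
\[
b=e^{-i\theta},\qquad\theta=C_2(\gamma^2+\sigma/\varrho)/\sigma^2 ,
\]
and integrate in $b'$ along the unit circle. Here $C_2$ is fixed and large. We then take $c$ small and $\sigma\ge C$, so that $\theta<1/5$. For $\Im z\ge0$ we have $\Im(z/b^2)\ge\theta\sigma^2$. Proposition~\ref{prop:basic}(b) shows that the right side of \eqref{eq:lens} is holomorphic for $|g|\le\gamma$ and for $z$ down to the real axis. The inverse in it has norm at most $4/(\theta\sigma^2)\le C\tau$, and the exponentials in $z$ have modulus at most $1$. With \eqref{eq:K}, the right side is bounded by
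\begin{equation}\label{eq:resg}
C\frac\varrho\sigma\exp(C\gamma^2\varrho/\sigma).
\end{equation}

For real $g$, continuation in $z$ extends \eqref{eq:lens} to all $\Im z>0$. The Taylor coefficients of its right side in $g$ are thus the $\mathsf B_j(z)$, and they have norm limits on the real axis. Cauchy's inequality with $\gamma=\min(c\sigma,\sqrt{j\sigma/\varrho})$ gives \eqref{eq:resbound}. Taking $\gamma=2$ gives convergence at $g=1$ and the $O(1/\sigma)$ bound.
\end{proof}

\section{Application: Bethe's formulas}\label{sec:Bethe}

In this section $g\in\R$ is fixed, and $\mathbf D=\sum_ie_iA_ix$. Bethe \cite{Be} derived the formulas below within the first Born approximation. Theorem~\ref{thm:amp} shows that they hold for the true cross sections.

\subsection{Excitation}
With $k'=|\xi'|$, the cross section for the transition $\phi\to\phi'$ is
\[
\sigma_{\phi\to\phi'}=\frac{k'}{16\pi^2k}\int_{\mathbb S^2}|T(g,E+i0)|^2\dd\omega',\qquad\xi'=k'\omega' .
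\]

\begin{corollary}
Suppose $\lambda'\ne\lambda$. Let $\mathbf d_\perp$ be the component of $\mathbf d=\langle\phi',\mathbf D\phi\rangle\in\mathbb C^3$ orthogonal to $\xi$. Then, as $k\to\infty$,
\[
\sigma_{\phi\to\phi'}=\pi g^2|\mathbf d_\perp|^2\,\frac{\log k}{k^2}+O(k^{-2}).
\]
\end{corollary}
\begin{proof}
Use $s=|q|$ and the azimuth $\varphi$ as coordinates on the sphere. Then $\mathrm d\omega'=s\dd s\dd\varphi/(kk')$, and $s$ runs from $|k-k'|\sim|\lambda'-\lambda|/(2k)$ to $k+k'$.

By \eqref{eq:T1}, $T_1=4\pi i\,q\cdot\mathbf d/s^2+O(1)$ for $s\le1$, and $T_1=O(s^{-2})$ for $s\ge1$. For $s\le1$, the component of $q$ along $\xi$ is $(s^2+\lambda'-\lambda)/(2k)=O(1/k)$. Hence
\[
\iint|T_1|^2s\dd s\dd\varphi=16\pi^3|\mathbf d_\perp|^2\log k+O(1).
\]
By \eqref{eq:Tbound}, $T-gT_1=O(k^{-1}\log(2+1/s))$. Its square contributes $O(1)$ to the integral of $|T|^2$, and the cross term contributes $O(k^{-1}\log k)$.
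\end{proof}

\subsection{The total cross section}
The total cross section accounts for every outcome of the collision, ionization and capture included. We define it by the optical formula
\[
\sigma_{\mathrm{tot}}=k^{-1}g^2\Im\langle I\Phi,R_g(E+i0)I\Phi\rangle ;
\]
see \cite{JKW} for the derivation of this formula for ion--atom collisions.

\begin{corollary}
Let $\phi$ be an S-state, and let $D_1$ be a Cartesian component of $\mathbf D$. Then, as $k\to\infty$,
\[
\sigma_{\mathrm{tot}}=\frac{2\pi g^2}{k^2}\big(\|D_1\phi\|^2\log k+C_0+o(1)\big),
\]
where $C_0$ is the constant in \eqref{eq:C0} below.
\end{corollary}
\begin{proof}
By the last part of Theorem~\ref{thm:amp}, replacing $R_g$ by $R_0$ changes $\sigma_{\mathrm{tot}}$ by $O(k^{-5/2}\log k)$.

For $p\in\R^3$ with $|p|=s$, let $n_s$ be the spectral measure of $h_0$ for the vector $\rho(p)\phi$. By rotation invariance it depends only on $s$. Let $n$ be the spectral measure for $D_1\phi$. For $s\le1$, Taylor expansion of $\rho$ gives
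\[
\|s^{-2}n_s-n\|_{\mathrm{TV}}\le Cs,\qquad n_s(\{0\})\le Cs^4,\qquad\int|t|\dd n_s\le C\|\rho(p)\phi\|_{H^1}^2\le Cs^2 .
\]
The measure $n$ vanishes near $0$ and has a finite first moment. Plancherel's theorem in $y$ gives
\[
\Im\langle I\Phi,R_0(E+i\varepsilon)I\Phi\rangle=\frac2\pi\int_{\R^3}\int\frac{\varepsilon\dd n_{|p|}(t)}{(t+2\xi\cdot p+|p|^2)^2+\varepsilon^2}\,\frac{\mathrm dp}{|p|^4}.
\]
Integrate over the angles and let $\varepsilon\to0$. Dominated convergence applies near $p=0$ because $0$ is isolated in the spectrum of $h_0$ and $n_s(\{0\})\le Cs^4$. The limit is
\[
\frac{2\pi}k\int_0^\infty n_s\big(\{t:|t+s^2|\le2ks\}\big)\frac{\mathrm ds}{s^3}.
\]

For $s\ge k^{-1/2}$, dropping the restriction on $t$ changes the integral by $o(1)$. This follows from the first moment bound for $s\le1$, and from dominated convergence for $s\ge1$. For $s\le k^{-1/2}$, replacing $n_s$ by $s^2n$ also changes it by $o(1)$, and that part of the integral becomes $\int\log(2\sqrt k/|t|)\dd n+o(1)$. Each range contributes $\frac12\|D_1\phi\|^2\log k$. The constant terms add up to
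\begin{equation}\label{eq:C0}
C_0=\int\log\frac2{|t|}\dd n(t)+\int_0^\infty\big(n_s(\R)-\|D_1\phi\|^2s^21_{s\le1}\big)\frac{\mathrm ds}{s^3}.\qedhere
\end{equation}
\end{proof}

\appendix
\section{The amplitude and the scattering operator}\label{app}

Let $g$ be real. For $f\in C_c^\infty(\R^3\setminus\{0\})$, put $Jf=(2\pi)^{-3/2}\int f(\xi)\Phi\dd\xi$, and define $J'$ likewise from $\Phi'$. By \eqref{eq:dipole} and non-stationary phase, $\|Ie^{-itH_0}Jf\|=O(|t|^{-2})$. So the limits
\[
\Omega_\pm f=\lim_{t\to\pm\infty}e^{itH_g}e^{-itH_0}Jf
\]
exist, as do their analogues $\Omega'_\pm f'$.

Let $f,f'$ have disjoint supports, on which the momenta are as large as in Theorem~\ref{thm:amp} and $|E-E'|\le\eta$. Then
\[
\langle\Omega'_+f',\Omega_-f\rangle=\lim_{\varepsilon\to0}2\varepsilon\int_0^\infty e^{-2\varepsilon t}\big\langle e^{-itH_0}J'f',e^{-2itH_g}e^{itH_0}Jf\big\rangle\dd t .
\]
Apply Duhamel's formula twice to $e^{-2itH_g}$. The free term vanishes because the supports are disjoint. In the other two terms Fubini's theorem applies, since $I\Phi,I\Phi'\in L^2$. Carrying out the time integrals, we find that the expression under the limit equals
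\[
\frac{-i}{(2\pi)^3}\iint\frac{\varepsilon\,T\big(g,\tfrac12(E+E')+i\varepsilon\big)}{(E-E')^2/4+\varepsilon^2}\,\overline{f'(\xi')}f(\xi)\dd\xi\dd\xi' .
\]
We showed that $T$ is jointly continuous in $(z,\xi,\xi')$ down to $\Im z=0$. Therefore
\[
\langle\Omega'_+f',\Omega_-f\rangle=\frac{-2\pi i}{(2\pi)^3}\iint\delta(E-E')\,T(g,E+i0)\,\overline{f'(\xi')}f(\xi)\dd\xi\dd\xi' .
\]

\end{document}
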